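\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,fullpage,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tE}{\tilde{\mathbf{E}}}
\newcommand{\osc}{\mathrm{osc}}

\begin{document}

\title{Scaling limits for simple random walks on ordered\\ graph trees over exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the rescaled search-depth functions of ordered graph trees $T_n$ converge to an excursion with error $\eps_n$. The simple random walks on the trees are then known to converge, on bounded intervals of rescaled time, to the Brownian motion on the limiting real tree. We determine how long this approximation lasts. If balls of radius $r$ in the limit have volume at least of order $r^\kappa$, then the walks and the Brownian motion can be coupled to stay uniformly close on $[0,t_n]$ whenever $\log t_n=o(\eps_n^{-1/\kappa})$. For every $\kappa>1$, the statement is false with $O$ in place of $o$. As an application, for the uniform ordered tree with $n$ vertices and the Brownian continuum random tree, the threshold is shown to be $t_n=\exp(n^{1/2+o(1)})$.
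\end{abstract}

\section{Introduction}

When graph trees can be rescaled to converge to a real tree, the simple random walks on them should converge to the Brownian motion on the limit. For the Brownian continuum random tree this was conjectured by Aldous \cite{Aldous} and proved by Croydon \cite{Cro08}. In \cite{Cro10}, Theorem 1.1, Croydon extended the result to limits whose measure is non-atomic, is carried by the leaves, and satisfies a polynomial lower bound on balls. Athreya, L\"ohr and Winter \cite{ALW} removed these three hypotheses, and \cite{Cro18} replaced trees by general resistance metric spaces. Later work includes convergence of local times \cite{Noda}, and rates of convergence for semigroups and heat kernels \cite{Oishi}.

At the level of paths, these theorems concern bounded intervals of rescaled time. They therefore give an approximation on $[0,t_n]$ only for some unspecified $t_n\to\infty$. In this article we find the optimal growth rate of $t_n$ in the setting of \cite{Cro10}. It is exponential in a power of the inverse error, and this is a feature of trees that resistance spaces do not share. For example, Brownian motions on a circle run at speeds $1$ and $1+\eps$ cannot be kept close up to a time $t\gg\eps^{-2}$. Indeed, their lifts to $\mathbb{R}$ would stay close too, whereas the standard deviations of the lifts at time $t$ differ by order $\eps\sqrt t$.

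We follow the notation of \cite{Cro10}. Let $\mathcal{W}$ be the set of continuous $w:[0,1]\to\mathbb{R}_+$ that vanish exactly at $0$ and $1$. For $w\in\mathcal{W}$, the pseudo-metric
\begin{equation}\label{dw}
d_w(u,v):=w(u)+w(v)-2\inf_{[u\wedge v,u\vee v]}w
\end{equation}
defines a compact real tree $(\cT,d_\cT)$, with quotient map $\hat w:[0,1]\to\cT$. Let $\mu$ be the image of Lebesgue measure under $\hat w$, and $X$ the Brownian motion on $(\cT,\mu)$ started from the root $\hat w(0)$. The only hypothesis of \cite{Cro10} on the limit that we retain is
\begin{equation}\label{lower}
\liminf_{r\to0}r^{-\kappa}\inf_{\sigma\in\cT}\mu(B(\sigma,r))>0.
\end{equation}
Since $\cT$ contains a segment, necessarily $\kappa\geq1$. We obtain more if the volume growth is nearly homogeneous, meaning that for each $\delta>0$ there is a constant $C$ with
\begin{equation}\label{homog}
C^{-1}r^{\kappa+\delta}\leq\mu(B(\sigma,r))\leq Cr^{\kappa-\delta},\qquad \sigma\in\cT,\ r\in(0,1].
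\end{equation}

Let $T_n$ be a rooted ordered tree with $n$ vertices. Its depth-first search $\hat w_n(1),\dots,\hat w_n(2n-1)$ is the walk around its contour, and $\hat w_n(0)$, $\hat w_n(2n)$ are set equal to the root. The search-depth function $w_n$ takes as its value at $i/2n$ the depth of $\hat w_n(i)$, and is linear in between. Given scaling constants $\alpha_n>0$, put
\[\eps_n:=\|\alpha_n^{-1}w_n-w\|_\infty+\alpha_n^{-1}.\]
Define $\pi_n:T_n\to\cT$ by $\pi_n(x):=\hat w(i/2n)$, where $i$ is the first index with $\hat w_n(i)=x$. This map distorts the graph distance divided by $\alpha_n$ by at most $4\eps_n$. If $X^n$ is the discrete time simple random walk on $T_n$ started from the root, we write
\[Y^n_t:=\pi_n\big(X^n_{\lfloor tn\alpha_n\rfloor}\big).\]
In these terms, the known invariance principle says that, for every $w\in\mathcal{W}$,
\begin{equation}\label{known}
\text{if }\eps_n\to0,\text{ then }Y^n\to X\text{ in distribution in }D(\mathbb{R}_+,\cT).
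\end{equation}
(See \cite{ALW}, Theorem 1, and, for the version incorporating the maps $\pi_n$, \cite{Cro18}, Section 7. These are stated for continuous time walks, and transfer to discrete time by the law of large numbers.) Call a sequence $(t_n)$ \emph{admissible} if there are couplings of $X^n$ and $X$ under which $\sup_{s\leq t_n}d_\cT(Y^n_s,X_s)\to0$ in probability. Our main result is as follows.

\begin{thm}\label{main}
Let $w\in\mathcal{W}$ and suppose $\eps_n\to0$.\\
(a) Assume (\ref{lower}). For each $\eta>0$ there exist $c>0$ and $n_0$ such that, for all $n\geq n_0$ and $t\geq1$, there is a coupling of $X^n$ and $X$ with
\[\bP\left(\sup_{s\leq t}d_\cT(Y^n_s,X_s)>\eta\right)\leq t\exp\left(-c\eps_n^{-1/\kappa}\right).\]
In particular, $(t_n)$ is admissible whenever $\log t_n=o(\eps_n^{-1/\kappa})$.\\
(b) Assume (\ref{homog}). For each $\theta\in(0,1)$, the same holds with the bound $t\exp(-\eps_n^{-\theta})$.
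\end{thm}

Under the $\ell^1$ embeddings of \cite{Cro10}, the rescaled image of a vertex $x$ is uniformly close to the image of $\pi_n(x)$; see the proof of Lemma 4.2 there. So the theorem applies equally to the embedded processes, for which \cite{Cro10} treats $t_n=1$. The range in part (a) cannot be enlarged.

\begin{thm}\label{sharp}
For each $\kappa>1$ there exist $w\in\mathcal{W}$ satisfying (\ref{lower}), ordered trees $T_n$ with $\alpha_n=\lfloor\sqrt n\rfloor$ and $\eps_n\to0$, and a sequence with $\log t_n=O(\eps_n^{-1/\kappa})$ that is not admissible.
\end{thm}

The exponent in part (b) is also optimal, as the basic random example shows.

\begin{thm}\label{crt}
Let $T_n$ be a uniform rooted ordered tree with $n$ vertices, $\alpha_n=\sqrt{2n}$, and $w$ a normalised Brownian excursion. These can be built on one probability space so that, almost-surely, $\eps_n=n^{-1/2+o(1)}$ and the following holds for every $\delta>0$. A sequence $(t_n)$ is admissible if $\log t_n\leq n^{1/2-\delta}$, and is not admissible if $\log t_n\geq n^{1/2+\delta}$. The negative statement holds for any joint construction with $\eps_n\to0$.
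\end{thm}

These results are sharp in the time horizon, at fixed accuracy $\eta$. We do not control the dependence of $c$ and $n_0$ on $\eta$, and so obtain no rate of decay for the distance itself.

The article is organised as follows. Section \ref{passage} compares the probabilities of very fast passages in two nearby trees. Section \ref{bridges} contains the main step, a coupling of random walk bridges with an exponentially small failure probability. The idea is that an unusually fast path in a tree can be made far more likely by a small change, in which short loops are replaced by waiting and the time saved is used to slow down the rest. This gain outweighs the difference between the two trees. In Section \ref{long} we join the bridges in such a way that errors do not accumulate, and prove Theorem \ref{main}. Theorems \ref{sharp} and \ref{crt} are proved in Sections \ref{optimal} and \ref{uniform}. The obstruction used there is that of extreme increments, familiar from the Erd\H{o}s--R\'enyi law \cite{ER} and from the optimality of the Koml\'os--Major--Tusn\'ady coupling \cite{KMT}.

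\section{Passage times on finite trees}\label{passage}

Until the proof of Theorem \ref{main} we work only with finite trees. We assume $\max w\leq1/20$, which will later be arranged by scaling. Constants $c,C$ may depend on $w$ and on the fixed parameters $r,\eta,\theta,\delta$, but not on $\eps$ or the finite trees. We always take $\eps$ small in terms of these parameters.

The two parts of the theorem are treated together, using the following notation.
\begin{itemize}
\item In \emph{Case A}, (\ref{lower}) holds. We set $\bar\kappa:=\kappa$, $s_\eps:=\eps$ and $q:=1/2$.
\item In \emph{Case B}, (\ref{homog}) holds with $\kappa>1$, $\theta\in(0,1)$ is fixed, and $\delta>0$ is small. We set $\bar\kappa:=\kappa+\delta$, $s_\eps:=\eps^{\kappa\theta}$ and $2q:=1-(\kappa-1-\delta)((\bar\kappa+1)^{-1}-\delta)$.
\end{itemize}
Let $\beta_1:=1/\bar\kappa$ and $\beta_2:=q/(1-q)$, so that $\beta_1\leq\beta_2\leq1$. Let $\beta_3:=0$ in Case A and $\beta_3:=\max\{0,2\beta_2-(\kappa\theta)^{-1}\}$ in Case B. In Case B,
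\begin{equation}\label{betas}
\lim_{\delta\to0}\beta_1=\lim_{\delta\to0}\beta_2=1/\kappa>\lim_{\delta\to0}\beta_3.
\end{equation}

Let $h:[0,1)\to\mathbb{R}_+$ be a right-continuous step function with $h(0)=0$, with jumps of size at most $\eps$, and with $\|h-w\|_\infty\leq\eps$. The set of such functions is convex. Through (\ref{dw}), $h$ codes a finite tree with a metric $d$ and edges of length at most $\eps$. We equip it with the image $\nu$ of Lebesgue measure and call it an \emph{$\eps$-tree}. Since $|d_h-d_w|\leq4\eps$, its diameter is at most $1/8$, and it inherits the volume bounds of $\cT$ for radii at least $8\eps$.

The continuous time walk on an $\eps$-tree jumps from $x$ to a neighbour $y$ at rate $(2\nu(x)d(x,y))^{-1}$. We write $\tE_x$ for its expectations, $g_\lambda(x,y)$ for its resolvent density with respect to $\nu$, $\tau_y$ for the hitting time of $y$, and $[x,y]$ for the geodesic from $x$ to $y$. If $b$ is the branch-point of $x,y,z$, then
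\begin{equation}\label{green}
\tE_x(\text{time spent at $z$ before $\tau_y$})=2d(b,y)\nu(z),\qquad\text{so that }\tE_x\tau_y\leq2d(x,y).
\end{equation}

Now let $T$ be a rooted ordered tree with $|T|$ edges, and $N$ an even integer. Give each edge the length $a:=|T|/N$, and let the simple random walk, here denoted $X$, take one step in each time $\Delta:=1/N$. Let $\chi(u)$ be the vertex reached after $\lfloor2|T|u\rfloor$ steps of the contour walk. We call $(T,N)$ an \emph{$\eps$-approximation} if $a\leq\eps$ and the height of $\chi(u)$ is within $\eps$ of $w(u)$ for all $u\in[0,1)$. It is then an $\eps$-tree with $\nu(x)=\deg(x)/2|T|$. Its continuous time walk is $X$ with exponential holding times of mean $\Delta$, so (\ref{green}) holds for $X$ too. We have
\begin{equation}\label{Delta}
\Delta=a/|T|\leq C\eps s_\eps,
\end{equation}
because $a|T|\geq c$, and because in Case B also $1/2|T|\leq\nu(x)\leq C\eps^{\kappa-\delta}$. We fix a map $\pi:T\to\cT$ with $\pi(x)\in\hat w(\chi^{-1}(x))$. It distorts distances by at most $4\eps$.

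Objects attached to a second $\eps$-approximation $(T',N')$ carry a prime. Vertices $x\in T$ and $x'\in T'$ \emph{correspond} if, for some $u$, they are equal or adjacent to $\chi(u)$ and $\chi'(u)$ respectively.

We start with a chaining estimate of the kind used in \cite{BB}.

\begin{lem}\label{chain}
Let $8\eps\leq\rho\leq1$. For either type of walk started from $x$, the time $\tau_y$ is at least a sum of $\lfloor d(x,y)/3\rho\rfloor$ independent non-negative variables, each of which exceeds $c\rho^{\bar\kappa+1}$ with probability at least $1/8$.
\end{lem}
\begin{proof}
Choose vertices along $[x,y]$ at successive distances in $[2\rho,3\rho]$. Let $z,z'$ be consecutive ones, and $m:=\nu(B(z,\rho))$. By (\ref{green}), the mean time spent in $B(z,\rho)$ before $\tau_{z'}$ is at least $2\rho m$ from $z$, and at most $8\rho m$ from any vertex. The Markov property at time $\rho m$ gives $2\rho m\leq\rho m+8\rho m\,\bP_z(\tau_{z'}>\rho m)$.
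\end{proof}

Let $K(\lambda)$ be the supremum of $\lambda\sum_z\nu(z)\tE_ze^{-\lambda\tau_{[x,y]}}$ over all $\eps$-trees and all their vertices $x,y$. Clearly $K(\lambda)\leq\lambda$. We claim that
\begin{equation}\label{K}
K(\lambda)\leq C\lambda^{2q}\qquad\text{for }\lambda\geq1,\text{ where in Case B also }\lambda\leq\eps^{-\kappa-1}.
\end{equation}
Only Case B with $\lambda$ large needs proof. Take $\rho=8\lambda^{-1/(\bar\kappa+1)}$ and $R=\rho\lambda^\delta$. The vertices within $R$ of $[x,y]$ have total mass at most $CR^{\kappa-1-\delta}$. For any other $z$, Lemma \ref{chain} gives $\tE_ze^{-\lambda\tau_{[x,y]}}\leq Ce^{-c\lambda^\delta}$. This proves (\ref{K}).

The next lemma bounds the relative error in the resolvent, even where the resolvent is exponentially small.

\begin{lem}\label{resolvent}
If $x,y\in T$ correspond to $x',y'\in T'$, then for all $\lambda>0$,
\[|\log g_\lambda(x,y)-\log g'_\lambda(x',y')|\leq32\eps K(\lambda)+4\log(1+2\eps\lambda).\]
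\end{lem}
\begin{proof}
The function $f(z)=\tE_ze^{-\lambda\tau_y}$ on $T$ satisfies
\begin{equation}\label{harm}
\sum_{\tilde z\sim z}(f(\tilde z)-f(z))=2a\lambda\nu(z)f(z),\qquad z\neq y.
\end{equation}
If $x$ is adjacent to $y$, summing over the component of $T\setminus\{y\}$ containing $x$ gives $1-f(x)\leq2a\lambda f(x)$. Hence moving one argument of $g_\lambda$ across an edge changes $g_\lambda$ by a factor of at most $1+2\eps\lambda$. It therefore suffices to prove the bound $32\eps K(\lambda)$ when $x,x'$ are coded by the same point of $[0,1)$, and likewise $y,y'$.

Let $h,h'$ be the two height functions, and consider the $\eps$-trees coded by $(1-s)h+sh'$, $s\in[0,1]$. We regard their metrics $d_s$ and resolvent densities $g_s$ (with $\lambda$ fixed) as functions on the finitely many cells of a common partition of $[0,1)$, and $\nu$ as Lebesgue measure on the cells. Each $d_s(u,v)$ is piecewise linear in $s$, with $|\dot d_s|\leq8\eps$.

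The signed measure $m^s_x:=\delta_x-\lambda g_s(x,\cdot)\nu$ has total mass zero. On a tree, $\sum_{\tilde z\sim z}(d(u,\tilde z)-d(u,z))/d(z,\tilde z)=\deg(z)-2+2\cdot\mathbf{1}_{\{u=z\}}$. It follows that $g_s(x,\cdot)+\sum_ud_s(u,\cdot)m^s_x(u)$ is harmonic, and so constant. Integrate this function against $m^{s'}_y$, and subtract the identity obtained by exchanging $(s,x)$ with $(s',y)$. This gives
\[g_s(x,y)-g_{s'}(x,y)=-\sum_{u,v}(d_s-d_{s'})(u,v)\,m^s_x(u)\,m^{s'}_y(v).\]
Thus $g_s$ is Lipschitz in $s$, and $\dot g_s(x,y)=\bE\dot B_s(U,V)$ for all but finitely many $s$. Here
\[B_s(u,v):=d_s(x,v)+d_s(u,y)-d_s(x,y)-d_s(u,v),\]
and $U,V$ are the positions, at independent exponential times of rate $\lambda$, of independent walks on the $s$th tree started from $x,y$.

Let $\bar u$ be the projection of $u$ onto $[x,y]$ in this tree. If $\bar u$ is strictly closer to $x$ than $\bar v$ is, then $B_s(u,v)=0$. By piecewise linearity, $B_s(u,v)=0$ implies $\dot B_s(u,v)=0$ outside a finite set of $s$. So, for almost every $s$,
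\[|\dot g_s(x,y)|\leq32\eps\,\bP(\bar V\in[x,\bar U])\leq32\eps\sum_u\lambda g_s(x,u)\nu(u)\,\tE_ye^{-\lambda\tau_{\bar u}}.\]
By symmetry and the strong Markov property at $\bar u$, we have $g_s(x,u)\tE_ye^{-\lambda\tau_{\bar u}}=g_s(x,y)\tE_ue^{-\lambda\tau_{\bar u}}$. Hence $|\dot g_s(x,y)|\leq32\eps K(\lambda)g_s(x,y)$, and integrating over $s$ completes the proof.
\end{proof}

For the discrete time walk, put $F_{xy}(t):=\bP_x(\tau_y\leq t)$. The time $\tau_y$ takes values in a lattice of spacing $2\Delta$. The following property will let us recover $F_{xy}$ from its Laplace transform with only a polynomial loss.

\begin{lem}\label{concave}
The function $F_{xy}$ is log-concave along this lattice.
\end{lem}
\begin{proof}
If $x$ is adjacent to $y$, then $\bP_x(\tau_y=(2k+1)\Delta)$ is $1/\deg(x)$ times the $2k$-step return probability of the walk killed at $y$. By the spectral theorem this is non-increasing in $k$, so $F_{xy}$ is concave on its support. A general passage time is a sum of independent one-edge passage times. It remains to check that log-concavity of distribution functions on $\mathbb{Z}_+$ is preserved by convolution, which is a discrete form of a theorem of Barlow, Marshall and Proschan \cite{BMP}.

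Let $F,G$ be log-concave distribution functions with mass functions $f,g$, and let $H$ be the distribution function of the sum. For $j\leq i$ we have $g(i)G(j+1)\geq g(i+1)G(j)$, since $g(i)/G(i)$ and $G(i)/G(j)$ do not increase when $i,j$ are both raised by one. The same holds for $f,F$. The Cauchy--Binet formula and summation by parts express $H(k)^2-H(k-1)H(k+1)$ as
\[\sum_{j<i}\big[f(k-1-j)F(k-i)-f(k-j)F(k-1-i)\big]\big[g(i)G(j+1)-g(i+1)G(j)\big],\]
and both brackets are non-negative.
\end{proof}

\begin{prop}\label{pass}
There is a constant $C_0$ such that the following hold for all $\eps$-approximations.\\
(i) Fix $r>0$. If $d(x,y)\geq r$ and $t\geq s_\eps$, then $F_{xy}(t)\leq C\exp(-ct^{-\beta_1})$.\\
(ii) If $C_0s_\eps\leq t\leq5$, then $F_{xy}(t)\geq\exp(-Ct^{-\beta_2})$ and $\bP_x(\tau_y=t)\leq C\Delta t^{-2}F_{xy}(t)$.\\
(iii) If $x,y$ correspond to $x',y'$, and $C_0s_\eps\leq s\leq1/2$, $s\leq t\leq4$, then
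\[F_{xy}(t)\leq s^{-C}\exp(Ct^{-\beta_3})\,F'_{x'y'}(t+s).\]
\end{prop}
\begin{proof}
For (i), apply Lemma \ref{chain} with $\rho$ a large multiple of $t^{1/\bar\kappa}$; we may assume $\rho\leq r/3$. If $\tau_y\leq t$, then fewer than one sixteenth of the variables exceed $c\rho^{\bar\kappa+1}$. This has probability at most $e^{-c/\rho}$.

Next, write $\Lambda(\lambda):=-\log\tE_xe^{-\lambda\tau_y}$ and $\Phi(\lambda):=-\log\bE_xe^{-\lambda\tau_y}$. Let $x=z_0,\dots,z_k=y$ be the geodesic, and $r_i:=f(z_{i+1})/f(z_i)\geq1$, with $f$ as in (\ref{harm}). Sum (\ref{harm}) over the vertices that project to $z_i$, divide by $f(z_i)$, and sum over $i<k$. This yields
\[\sum_i(\log r_i)^2\leq\sum_i(r_i+r_i^{-1}-2)\leq2aK(\lambda).\]
By Cauchy--Schwarz, $\Lambda(\lambda)^2\leq2d(x,y)K(\lambda)$. Also $\Phi(\lambda)=\Lambda((e^{\lambda\Delta}-1)/\Delta)$ and $\Lambda$ is concave. So, if $\lambda\Delta\leq1$ and (\ref{K}) applies,
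\begin{equation}\label{Phi}
\Lambda(\lambda)\leq\Phi(\lambda)\leq(1+\lambda\Delta)\Lambda(\lambda)\leq C\lambda^q.
\end{equation}
We only use $1\leq\lambda\leq Ct^{-1-\beta_2}$ with $t\geq C_0s_\eps/2$, where $C$ does not depend on $C_0$. By (\ref{Delta}), both conditions then hold if $C_0$ is large and $\delta$ is small.

We have $F_{xy}(t)\geq e^{-\Phi(\lambda)}-e^{-\lambda t}$. Taking $\lambda$ to be a large multiple of $t^{-1-\beta_2}$ proves the first bound in (ii), even for $t\geq C_0s_\eps/2$. Let $\lambda_*\geq0$ be the slope of $\log F_{xy}$ between the last two lattice points not exceeding $t$. Lemma \ref{concave} and the lower bound at time $t/2$ give
\begin{equation}\label{tangent}
\lambda_*\leq Ct^{-1-\beta_2},\qquad F_{xy}(u)\leq F_{xy}(t)e^{\lambda_*(u-t+2\Delta)}\quad\text{for all }u\geq0.
\end{equation}
The second bound in (ii) follows, since $\bP_x(\tau_y=t)\leq2\Delta\lambda_*F_{xy}(t)$.

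For (iii), apply (\ref{tangent}) to $F'_{x'y'}$ at time $t+s$, and put $\lambda=\lambda_*+1$. Then
\[e^{-\Phi'(\lambda)}=\lambda\int_0^\infty e^{-\lambda u}F'_{x'y'}(u)\,du\leq\lambda e^{-\lambda_*(t+s/2)}F'_{x'y'}(t+s),\]
where $\Phi'$ and $\Lambda'$ refer to $T'$. As $F_{xy}(t)\leq e^{\lambda t-\Phi(\lambda)}$, we obtain
\[F_{xy}(t)\leq C\lambda\exp\big(\Phi'(\lambda)-\Phi(\lambda)-\lambda s/2\big)F'_{x'y'}(t+s).\]
Now $\Lambda(\lambda)=\log g_\lambda(y,y)-\log g_\lambda(x,y)$, and $\Delta'\lambda^{1-q}\leq C\Delta'/t\leq C\eps$. So Lemma \ref{resolvent}, (\ref{K}) and (\ref{Phi}) give
\[\Phi'(\lambda)-\Phi(\lambda)\leq C\eps\lambda^{2q}+C\log(1+\lambda).\]
In Case A the first term is at most $\lambda s/2$ if $C_0$ is large. In Case B it is at most $Ct^{1/(\kappa\theta)-2\beta_2}\leq Ct^{-\beta_3}$. Since $\lambda\leq Cs^{-2}$, this proves (iii).
\end{proof}

Part (i) also bounds exit times. Consider the vertices $\lceil r/3a\rceil$ edges away from $x$ that separate $x$ from some vertex outside $B(x,r)$. Beyond each lies a ball of radius $r/3$, and these balls are disjoint, so there are at most $C$ such vertices. Hence
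\begin{equation}\label{exit}
\bP_x(X\text{ leaves }B(x,r)\text{ by time }t)\leq C\exp(-ct^{-\beta_1}),\qquad t\geq s_\eps.
\end{equation}

To complete this section, we record some facts about $p_t(x,y):=\bP_x(X_t=y)/\nu(y)$, $t\in\Delta\mathbb{Z}_+$. Call a time \emph{even} if it lies in $2\Delta\mathbb{Z}_+$, and a vertex even if its depth is. Write $p_{k\Delta}(x,y)=\sum_i\gamma_i^k\phi_i(x)\phi_i(y)$. The spectrum is symmetric because $T$ is bipartite, and the standard formula for mean hitting times (\cite{AF}, Chapters 2 and 3) gives $\Delta\sum_{\gamma_i\neq1}\phi_i(x)^2/(1-\gamma_i)=\bE_\nu\tau_x\leq1/4$. Since $\gamma^k(1-\gamma)\leq1/k$ on $[0,1]$, it follows that
\begin{equation}\label{heat}
p_t(x,y)\leq2+t^{-1}\ \ (t\geq2\Delta),\qquad\sum_{u\leq t}\Delta p_u(x,x)\leq t+1,\qquad g_\lambda(x,y)\leq1+\lambda^{-1},
\end{equation}
and that $|p_t(x,y)-2|\leq1/2t$ when $x,y$ and $t>0$ are even.

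Let $\bar\chi(u)$ be the even vertex reached after $2\lfloor|T|u\rfloor$ contour steps. It is equal or adjacent to $\chi(u)$, and $\bar\chi^{-1}(x)$ has length $2\nu(x)$ for even $x$. Therefore
\[\bar p_t(u,v):=\tfrac12p_{2\Delta\lfloor t/2\Delta\rfloor}(\bar\chi(u),\bar\chi(v))\]
is a symmetric transition density on $[0,1)$, and $|\bar p_t-1|\leq1/4$ for $t\geq1$.

\begin{lem}\label{llt}
Fix $t_0>0$. As $\eps\to0$ and $t,t'\to t_0$, we have $\|\bar p_t-\bar p'_{t'}\|_\infty\to0$, uniformly over pairs of $\eps$-approximations.
\end{lem}
\begin{proof}
Take any sequence of pairs with $\eps\to0$, and any sequence of points $u,v$. By the spectral representation, the functions $k_\pm(t):=\bar p_t(u,u)+\bar p_t(v,v)\pm2\bar p_t(u,v)$ are non-negative, non-increasing, and convex along even times. By (\ref{heat}), along a subsequence they converge locally uniformly on $(0,\infty)$, and the measures $k_\pm(t)dt$ converge vaguely on $[0,\infty)$. The same is true of the functions defined from $T'$. For fixed $\lambda>0$,
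\[\int_0^\infty e^{-\lambda t}\bar p_t(u,v)\,dt=g_\lambda(\bar\chi(u),\bar\chi(v))+O(\Delta).\]
By Lemma \ref{resolvent} and (\ref{heat}), the limiting measures for $T$ and $T'$ have the same Laplace transforms, and so coincide. Since $4\bar p_t(u,v)=k_+(t)-k_-(t)$, the lemma follows.
\end{proof}

\section{Coupling of bridges}\label{bridges}

For $\ell\in\{1,2\}$ and $u,v\in[0,1)$, let $Q=Q^\ell_{uv}$ be the law on $[0,\ell]$ of the walk on $T$ started from $\bar\chi(u)$ and conditioned on $X_\ell=\bar\chi(v)$. Define $Q'$ from $T'$ with the same $\ell,u,v$. All estimates below are uniform in $u,v$. The distance between two paths is the uniform distance between their images in $\cT$, and $A^r$ is the closed $r$-neighbourhood of a set $A$ of paths.

Write $\osc(\omega,h):=\sup_{|s-t|\leq h}d(\omega_s,\omega_t)$. By (\ref{heat}), on $[0,\ell-1/4]$ both the bridge and its time reversal have bounded densities with respect to the unconditioned walk. So (\ref{exit}) and a union bound give, for fixed $r>0$,
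\begin{equation}\label{osc}
Q(\osc(\omega,h)\geq r)\leq C\exp(-ch^{-\beta_1}),\qquad h\geq s_\eps.
\end{equation}

We first bound from below the probability that a bridge follows a given schedule.

\begin{lem}\label{schedule}
Fix $r>0$. Let $x_0=\bar\chi(u),x_1,\dots,x_J=\bar\chi(v)$ be vertices, and $s\in[s_\eps,1/2]$. Let $0=D_0<\dots<D_J=\ell$ satisfy $A_j:=D_j-D_{j-1}-s\geq0$. With $Q$-probability at least
\[\prod_{j=1}^Jcs\,F_{x_{j-1}x_j}(A_j),\]
there is for each $t\in[0,\ell]$ a $j$ such that $t\in[D_{j-1},D_j+s]$ and $d(X_t,[x_{j-1},x_j])\leq r$.
\end{lem}
\begin{proof}
Choose $t_0>0$ so that the probability in (\ref{exit}) at time $t_0$ is at most $1/4$. Let $G$ be the event that the walk from $x$ stays within $r$ of $[x,y]$ until $\tau_y$. By (\ref{green}), a passage over distance at most $t_0/8$ takes longer than $t_0$ with probability at most $1/4$. Dividing $[x,y]$ into such passages gives $\bP_x(G)\geq c$.

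The passage across one edge of $[x,y]$ consists of independent trials. Each is either the required step, or an excursion, which is good or bad according to whether it stays within $r$ of $[x,y]$. Let $p_g,p_b$ be the probabilities of the last two outcomes. The number of good excursions is geometric with ratio $p_g/(1-p_b)$. Given that there is no bad one, it is geometric with the smaller ratio $p_g$. So conditioning on $G$ makes $\tau_y$ stochastically smaller, and
\begin{equation}\label{confine}
\bP_x(G,\ \tau_y\leq t)\geq cF_{xy}(t).
\end{equation}

Next, let $p^*_t(z,z)$ be the return density of the walk killed on leaving $B(z,r)$. Along even times it is non-increasing and log-convex. Cauchy--Schwarz gives $p^*_t(z,z)\geq(3/4)^2$ for even $t\leq t_0$, and (\ref{heat}) bounds it above near $t_0/2$. Log-convexity then implies that $p^*_t(z,z)\geq c$ for all even $t\leq3$. Thus, in any subinterval of $[0,3]$ of length $s$, the expected number of visits to $z$ before killing is at least $cs\nu(z)/\Delta$. Given one such visit, the expected number is at most $C\nu(z)/\Delta$, by (\ref{heat}). So a visit occurs with probability at least $cs$.

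Now run the unconditioned walk in $J$ stages. Stage $j$ starts at $x_{j-1}$ at a time in $[D_{j-1},D_{j-1}+s]$, and reaches $x_j$ within time $A_j$, as in (\ref{confine}). For $j<J$, the walk then stays in $B(x_j,r)$ until it visits $x_j$ during $[D_j,D_j+s]$. For $j=J$, it stays in $B(x_J,r)$ and is at $x_J$ at time $\ell$. The time remaining for this last step is even, so its probability is at least $c\nu(x_J)$. Multiplying the probabilities and dividing by $p_\ell(x_0,x_J)\nu(x_J)$ gives the result.
\end{proof}

Paths will be recorded through their visits to a finite set.

\begin{lem}\label{net}
For each $r>0$ there are $r_0>0$ and $m_0\geq2$, depending only on $r$ and $w$, with the following property. Every $\eps$-approximation has a set $Z$ of at most $m_0$ vertices, at mutual distances at least $r_0$, such that any geodesic with no interior vertex in $Z$ has length at most $r$.
\end{lem}
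\begin{proof}
Let $S$ be the subtree spanned by the root and a maximal $r/8$-separated set. By the lower volume bound, $S$ has boundedly many leaves and branch-points. Put $k=\lfloor r/8a\rfloor$. By the pigeonhole principle, there is a residue class of depths modulo $k$ whose heights are all bounded away from the heights of the branch-points of $S$. Let $Z$ consist of the vertices of $S$ at these depths. The size and separation bounds follow. A geodesic with no interior vertex in $Z$ consists of at most two monotone parts in $S$ and at most two parts outside $S$, each of length at most $r/8$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{wild}
Fix $r>0$, and in Case B let $\delta$ be small enough. There is an $h_0>0$ such that, if every path $\omega$ in a set $A$ satisfies $\osc(\omega,h_0)>3r$, then
\[Q(A)\leq\tfrac14Q'(A^{9r})+C\exp(-cs_\eps^{-\beta_1}).\]
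\end{lem}
\begin{proof}
Take $Z$ from Lemma \ref{net}. Choose $0<b<\beta_1/\beta_2$ so that $\beta:=\beta_1b^{m_0}>\beta_3$. In Case B this is possible for small $\delta$ by (\ref{betas}), because $m_0$ does not depend on $\delta$. Put $M:=100m_0$. We may assume that $A$ is contained in the support of $Q$.

\emph{Step 1: classes of paths.} Let $\sigma_0$ be the first time a path $\omega\in A$ is in $Z$. Let $\sigma_1<\dots<\sigma_m\leq\ell$ be the successive times at which it reaches a vertex of $Z$ different from the previous one, and $z_i:=\omega_{\sigma_i}$. Set $\sigma_{-1}=0$, $z_{-1}=\bar\chi(u)$, $\sigma_{m+1}=\ell$ and $z_{m+1}=\bar\chi(v)$. For $0\leq i\leq m+1$, \emph{piece} $i$ is the part of the path on $[\sigma_{i-1},\sigma_i]$, and $t_i$ is its duration. Pieces $1,\dots,m$ are called \emph{crossings}.

During piece $i$ the path stays within $r$ of $z_{i-1}$, so two consecutive pieces have diameter at most $3r$. Thus $m\geq1$. With $h:=\min_{1\leq i\leq m}t_i$, we also have
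\begin{equation}\label{slow}
d(\omega_t,\omega_{t'})\leq3r\qquad\text{whenever }|t-t'|<h,
\end{equation}
and hence $h\leq h_0$. By (\ref{osc}), the paths with $h<2MC_0s_\eps$ have total probability at most $C\exp(-cs_\eps^{-\beta_1})$. We discard them.

For any other path, let $s\geq C_0s_\eps$ be the power of two with $Ms\leq h<2Ms$, and $k_i:=\lfloor\sigma_i/s\rfloor$. The \emph{class} of the path is the set of paths in $A$ with the same data $(s,m,(z_i),(k_i))$. Put $\bar t_i:=(k_i-k_{i-1}+1)s$, so that $\max\{s,t_i\}\leq\bar t_i\leq t_i+2s$, and put $F_i:=F_{z_{i-1}z_i}$. We claim that each class $\mathcal{C}$ satisfies
\begin{equation}\label{upper}
Q(\mathcal{C})\leq Cs^{-2}\prod_{i=0}^{m+1}F_i(\bar t_i).
\end{equation}
The factors with $i<m$ come from the strong Markov property of the unconditioned walk. Given $\sigma_{m-1}$, each allowed value of $\sigma_m$ has probability at most $C\Delta s^{-2}F_m(\bar t_m)$, by Proposition \ref{pass}(ii). To sum over these values we use $\sum_{t\leq\bar t_{m+1}}\Delta p_t(z_m,z_{m+1})\leq CF_{m+1}(\bar t_{m+1})$, which follows from (\ref{heat}). Dividing by $p_\ell(z_{-1},z_{m+1})\geq1$ gives (\ref{upper}).

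\emph{Step 2: windows.} Fix a class and a path $\omega$ in it. A \emph{window} is a set of consecutive pieces of one of three kinds:
\begin{itemize}
\item a loop, namely crossings $i+1,\dots,j$ with $z_i=z_j$ and $z_i,\dots,z_{j-1}$ distinct;
\item a crossing of duration $t\leq1$, together with an adjacent piece of duration at least $t^b$;
\item a single crossing of duration more than $t_*$, where $t_*$ is fixed with $(2m_0+1)t_*^{b^{m_0}}<1$.
\end{itemize}
A window has at most $m_0$ pieces, and during it the path stays within $2r$ of its starting vertex. For a loop this uses the tree structure: if a vertex of $Z$ lay strictly between $z_i$ and some $z_k$ with $i<k<j$, it would be recorded both on the way out and on the way back.

For each $z\in Z$ fix a corresponding $z'\in T'$. For the two ends of the path use $\bar\chi'(u)$ and $\bar\chi'(v)$. Let a window $W$ run from $z$ to $\tilde z$ in total time $t_W$, and let $\zeta(W)$ be the duration of its shortest crossing. Then
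\begin{equation}\label{gain}
\prod_{i\in W}F_i(\bar t_i)\leq C\exp\big(-c\zeta(W)^{-\beta_1}\big)\,F'_{z'\tilde z'}(t_W/2).
\end{equation}
Indeed, the left-hand side is at most $C\exp(-c\zeta(W)^{-\beta_1})$ by Proposition \ref{pass}(i). For a loop, $F'_{z'\tilde z'}=1$. For the other two kinds, Proposition \ref{pass}(ii) bounds $F'_{z'\tilde z'}(t_W/2)$ below by $\exp(-C\zeta(W)^{-b\beta_2})$ and by $c$ respectively. As $b\beta_2<\beta_1$, (\ref{gain}) follows.

For every crossing $i$, the pieces $j$ with $|j-i|\leq m_0$ contain a window with $\zeta\leq2t_i^{b^{m_0}}$. This is clear if $t_i>t_*$, so suppose not. If one of these pieces has $t_j>t_i^{b^{|j-i|}}$, take such a $j$ nearest to $i$; with its neighbour on the side of $i$, it forms a window of the second kind. Otherwise the pieces have total duration less than one, so they do not exhaust the path. They then include $m_0$ consecutive crossings, and these contain a loop because $\#Z\leq m_0$.

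Now examine all windows in order of increasing $\zeta$, keeping each one that shares no piece with those already kept. Every window meets a kept window with no larger $\zeta$. Consequently
\begin{equation}\label{total}
\sum_{W\text{ kept}}\zeta(W)^{-\beta_1}\geq c\sum_{i=1}^mt_i^{-\beta},
\end{equation}
and at most $5m_0$ consecutive pieces lie outside the kept windows.

\emph{Step 3: a schedule in $T'$.} Divide $\omega$ into legs $1,\dots,J$, each of which is a kept window or a single remaining piece. Let leg $j$ end at time $\sigma_{i(j)}$, with $i(0)=-1$. There is at least one kept window, so we can choose integers $o_j$ with
\[o_0=o_J=0,\qquad|o_j|\leq15m_0,\qquad o_j-o_{j-1}=3\ \text{ unless leg $j$ is a kept window}.\]
Apply Lemma \ref{schedule} in $T'$ with $x_j=z'_{i(j)}$ and $D_j=(k_{i(j)}+o_j)s$. If leg $j$ is a remaining piece $i$, then $A_j=\bar t_i+s$. If it is a kept window $W$, then $A_j\geq t_W-(30m_0+2)s\geq t_W/2$.

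Any $t\in[D_{j-1},D_j+s]$ is within $(15m_0+2)s<h$ of a time in leg $j$. By (\ref{slow}), $\omega_t$ is then within $5r$ of the start of that leg. A path as in Lemma \ref{schedule} is, for some such $j$, within $3r+O(\eps)$ of $x_{j-1}$ at time $t$. It therefore belongs to $A^{9r}$, and so $Q'(A^{9r})\geq\prod_jcsF'_{x_{j-1}x_j}(A_j)$.

Compare this with (\ref{upper}), using Proposition \ref{pass}(iii) for the remaining pieces, and (\ref{gain}) and (\ref{total}) for the windows. We find
\[\frac{Q(\mathcal{C})}{Q'(A^{9r})}\leq s^{-Cm}\exp\left(C\sum_{i=0}^{m+1}\bar t_i^{\,-\beta_3}-c\sum_{i=1}^mt_i^{-\beta}\right)\leq s^{-Cm}\exp\left(-cs^{-\beta}-cm^{1+\beta}\right).\]
The last step uses $\beta_3<\beta$, the bound $\bar t_0,\bar t_{m+1}\geq s>h/2M$, and Jensen's inequality with $\sum t_i\leq2$.

\emph{Step 4: summation.} There are at most $(3m_0/s)^{m+1}$ classes with given $s$ and $m$. Also $Cm\log(1/s)\leq\frac c2m^{1+\beta}+C'(\log(1/s))^{1+1/\beta}$. Summing over $m$ and over the powers of two $s\leq h_0$ gives
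\[\sum_{\mathcal{C}}Q(\mathcal{C})\leq Q'(A^{9r})\sum_{s\leq h_0}C\exp\left(C(\log(1/s))^{1+1/\beta}-cs^{-\beta}\right).\]
The constants do not depend on $h_0$, so the last sum is at most $1/4$ when $h_0$ is small.
\end{proof}

We can now couple the bridges. We allow their laws to be perturbed slightly, as this will be needed to join them.

\begin{prop}\label{couple}
Fix $\eta>0$, and in Case B let $\delta$ be small enough. There exist $\xi,c>0$ such that the following holds for small $\eps$. If the probability measures $R,R'$ have densities in $[1-\xi,1+\xi]$ with respect to $Q,Q'$, then they have a coupling under which the paths are within distance $\eta$, except with probability at most
\[P_\eps:=\exp(-cs_\eps^{-\beta_1}).\]
\end{prop}
\begin{proof}
The measures have finite support. By Strassen's theorem \cite{Strassen}, it suffices to show that $R(A)\leq R'(A^\eta)+P_\eps$ for each subset $A$ of the support of $R$. Equivalently, we need $R(A)+R'(B)\leq1+P_\eps$, where $B$ is the part of the support of $R'$ outside $A^\eta$.

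Put $r=\eta/30$, take $h_0$ from Lemma \ref{wild}, and call a path tame if $\osc(\omega,h_0)\leq3r$. Let $\xi\leq1/2$. If $A$ contains no tame path, then Lemma \ref{wild} gives $R(A)\leq R'(A^{9r})+P_\eps$. If $B$ contains none, it gives $R'(B)\leq R(B^{9r})+P_\eps\leq1-R(A)+P_\eps$. In both cases we are done.

Otherwise, choose tame paths in $A$ and $B$, and let $\omega^0,\omega^1$ be their images in $\cT$. For $z\in[0,1]$, let $\omega^z_t$ be the point a fraction $z$ of the way from $\omega^0_t$ to $\omega^1_t$. The metric of a real tree is convex. So $\osc(\omega^z,h_0)\leq4r$, and the end-points of $\omega^z$ are within $O(\eps)$ of $\hat w(u)$ and $\hat w(v)$. By continuity, some $\omega^z$ is at distance exactly $\eta/2$ from $A$.

Apply Lemma \ref{schedule} in $T'$ with $J=\lceil2\ell/h_0\rceil$, $D_j=j\ell/J$, $s=\ell/2J$, and vertices $x_j$ whose images are within $O(\eps)$ of $\omega^z_{D_j}$. With Proposition \ref{pass}(ii), this shows that the ball of radius $10r$ about $\omega^z$ has $Q'$-measure at least some $c_0>0$, independent of $A$ and $\eps$. This ball lies in $A^\eta\setminus A^r$. Hence
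\begin{equation}\label{room}
Q'(A^r)\leq Q'(A^\eta)-c_0.
\end{equation}

Finally, by (\ref{osc}) we can fix an integer $J'$ so that $\osc(\omega,2\ell/J')\leq r/3$ with probability at least $1-c_0/8$ under both $Q$ and $Q'$. Sample each bridge at the times $j\ell/J'$, $0<j<J'$, rounded down to even times. Lift each sampled vertex to a uniform point of its preimage under $\bar\chi$ or $\bar\chi'$. The joint densities of the lifted samples are products of the kernels $\bar p$ or $\bar p'$, divided by $\bar p_\ell(u,v)$ or $\bar p'_\ell(u,v)$. By Lemma \ref{llt}, the samples can be coupled to agree with probability $1-o(1)$. Thus $Q(A)\leq Q'(A^r)+c_0/2$ for small $\eps$. Together with (\ref{room}), this gives $R(A)\leq R'(A^\eta)$ provided $\xi\leq c_0/4$.
\end{proof}

\section{Coupling over long time intervals}\label{long}

The two walks have different transition laws over unit time, so they cannot be at corresponding points at all integer times. We correct the transition law one step at a time, passing the resulting discrepancy on to the next step. The discrepancy contracts as it is passed on, and each part of the path is changed at most three times.

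\begin{prop}\label{join}
In the setting of Proposition \ref{couple}, let $\eps$ be small and $k\geq1$ an integer. The walks on any two $\eps$-approximations, started from their roots, can be coupled to be within distance $3\eta$ throughout $[0,k]$, except with probability at most $2kP_\eps$.
\end{prop}
\begin{proof}
Write $p=\bar p_1$, $p'=\bar p'_1$ and $\xi':=\|p-p'\|_\infty$. By Lemma \ref{llt}, $\xi'\to0$ with $\eps$. Put $u_0=0$ and $\varphi_0=0$, and define
\[\varphi_j(z):=\int_0^1\big(p(u_{j-1},v)-p'(u_{j-1},v)+\varphi_{j-1}(v)\big)p(v,z)\,dv,\]
a function that depends also on $u_0,\dots,u_{j-1}$. By induction, $\int\varphi_j=0$. So $p(v,z)$ may be replaced by $p(v,z)-1$ in the integral. This gives $\|\varphi_j\|_\infty\leq(\xi'+\|\varphi_{j-1}\|_\infty)/4$, and hence $\|\varphi_j\|_\infty\leq\xi'$ for all $j$.

For $0\leq j\leq k$, consider the probability density
\[f_j(u_1,\dots,u_{k+1}):=\prod_{i=1}^jp'(u_{i-1},u_i)\ \big(p(u_j,u_{j+1})+\varphi_j(u_{j+1})\big)\prod_{i=j+2}^{k+1}p(u_{i-1},u_i).\]
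Sample $(u_i)$ from $f_j$, and join the vertices $\bar\chi(u_i)$ by independent bridges of duration one in $T$. Let $R_j$ be the joint law of the points and the path. Under $R_0$, the path is the simple random walk on $T$.

By the definition of $\varphi_j$, the densities $f_{j-1}$ and $f_j$ have the same integral over $u_j$. So $R_{j-1}$ and $R_j$ give the same joint law to $(u_i)_{i\neq j}$ and the path outside $(j-1,j+1)$. Condition on these. Under either measure, $u_j$ has conditional density
\[(1+O(\xi'))\,\frac{p(u_{j-1},\cdot)\,p(\cdot,u_{j+1})}{\bar p_2(u_{j-1},u_{j+1})}.\]
The path on $[j-1,j+1]$ therefore has density $1+O(\xi')$ with respect to $Q^2_{u_{j-1}u_{j+1}}$. Proposition \ref{couple}, applied with $T'=T$, yields a coupling of $R_{j-1}$ and $R_j$ in which the paths agree outside $(j-1,j+1)$, and are within $\eta$ except with probability $P_\eps$. (All the kernels are step functions, so only finitely many conditional laws are involved.)

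Glue these $k$ couplings together. Each time belongs to at most two of the intervals $(j-1,j+1)$. So the paths with laws $R_0$ and $R_k$ are within $2\eta$, except with probability $kP_\eps$.

Under $R_k$, the sequence $u_0,\dots,u_k$ is a Markov chain with transition density $p'$. Given this sequence, use Proposition \ref{couple} to couple each of the first $k$ bridges, independently, with the corresponding bridge in $T'$. The new bridges join to form the simple random walk on $T'$. This adds $\eta$ to the distance and $kP_\eps$ to the failure probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\kappa=1$, part (b) follows from part (a), so we may assume that we are in Case A or Case B. Choose $L\geq1$ with $\max w\leq L/20$. We apply the preceding results to $w/L$, which satisfies the same volume conditions as $w$.

Let $N_n:=2\lceil Ln\alpha_n/2\rceil$ and $L_n:=N_n/n\alpha_n$. The height of $T_n$ is at most $n$, so $1/n\leq C/\alpha_n\leq C\eps_n$. The edge length of $(T_n,N_n)$ is therefore $(1+O(\eps_n))/L\alpha_n$. Moreover, $\chi(u)$ is within a bounded number of edges of $\hat w_n(\lfloor2nu\rfloor)$. Hence $(T_n,N_n)$ is a $C\eps_n$-approximation of $w/L$, and its map $\pi$ is within $C\eps_n$ of $\pi_n$. Up to this error, the image of its walk is $(Y^n_{L_ns})_{s\geq0}$.

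Fix a large $n$. For all sufficiently large $m$, the pair $(T_m,2\lceil L_nm\alpha_m/2\rceil)$ is also a $C\eps_n$-approximation of $w/L$. By (\ref{known}), the image of its walk converges in distribution to $(X_{L_ns})_{s\geq0}$ as $m\to\infty$. Couple the two walks by Proposition \ref{join}, with $\eps=C\eps_n$ and $k=\lceil t\rceil$, and take a subsequential limit of the couplings as $m\to\infty$. Since $X$ is continuous, the limit is a coupling with
\[\bP\left(\sup_{s\leq t}d_\cT(Y^n_s,X_s)>4L\eta\right)\leq4t\exp(-cs_\eps^{-\beta_1}).\]
In Case A we have $s_\eps^{-\beta_1}=\eps^{-1/\kappa}$. In Case B we have $s_\eps^{-\beta_1}=\eps^{-\kappa\theta/(\kappa+\delta)}$, and this exponent can be taken arbitrarily close to one. As $\eta$ is arbitrary, both bounds follow on adjusting the constants. Admissibility follows by letting $\eta$ decrease to zero slowly enough with $n$.
\end{proof}

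\section{Optimality of the time horizon}\label{optimal}

We construct a limit whose Brownian motion makes occasional fast passages that the approximating walks cannot follow.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\mu_1$ be the natural probability measure on the symmetric Cantor set in $[0,1]$ whose $j$th stage $C_j$ consists of $2^j$ intervals of length $2^{-j\kappa}$. Call the odd multiples of $2^{-j}$ in $(0,1)$ the points of generation $j$. Let $\mu_2$ be the probability measure that gives each such point a mass proportional to $2^{-j\kappa}$. Then $\mu:=(\mu_1+\mu_2)/2$ satisfies (\ref{lower}), and its quantile function $G$ is continuous. The excursion $w(u):=G(\min\{2u,2-2u\})$ belongs to $\mathcal{W}$ and codes $([0,1],\mu)$.

We first show that
\begin{equation}\label{fast}
\bP_0(\tau_1\leq t)\geq\exp(-Ct^{-1/\kappa}),\qquad t\in(0,1].
\end{equation}
As for any one-dimensional diffusion, $\Lambda:=-\log\bE_0e^{-\lambda\tau_1}$ equals $\int_0^1\psi\,dx$, where $\psi\geq0$ solves $d\psi+\psi^2dx=2\lambda\,d\mu$ with $\psi(0)=0$. If $f>0$ is 1-Lipschitz, integration by parts gives $\int f\psi^2dx\leq2\lambda\int f\,d\mu+\Lambda$. Since $2\psi\leq f\psi^2+1/f$, it follows that
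\[\Lambda\leq2\lambda\int f\,d\mu+\int_0^1\frac{dx}{f(x)}.\]
For $M=2^J$, let $f(x)$ be the minimum of $M^{-1}$, of $M^{-\kappa}+\mathrm{dist}(x,C_J)$, and of $M^{-1}2^{-(J-j)\kappa}+|x-y|$ over all points $y$ of generation $j\leq J$. Then
\[\int f\,d\mu\leq CM^{-\kappa},\qquad\int_0^1\frac{dx}{f(x)}\leq CM+C\sum_{j\leq J}2^j(J-j+1)\leq CM.\]
With $\lambda=M^{\kappa+1}$ we get $\Lambda\leq CM$. Now use $\bP_0(\tau_1\leq t)\geq e^{-\Lambda}-e^{-\lambda t}$, with $M$ a large multiple of $t^{-1/\kappa}$, to obtain (\ref{fast}).

Next let $M=2^I$ with $I\geq2$, and $\eps=M^{-\kappa}$. Define $\mu^I$ like $\mu$, but with $\mu_1$ replaced by the uniform law on $C_I$. Let $w^I$ and $X^I$ be the associated excursion and Brownian motion. Then $\|w^I-w\|_\infty\leq\eps$. On each interval of $C_I$, the measure $\mu^I$ dominates $1/2M\eps$ times Lebesgue measure. So the time $X^I$ takes to cross such an interval has Laplace transform at most $1/\cosh\sqrt{\lambda\eps/M}$. At least $M/2$ of the intervals lie in $[r,1-r]$, where $r:=4^{-\kappa}$. Taking $\lambda=k^2M/\eps$ with $k\geq3$, we find that for $X^I$,
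\begin{equation}\label{notfast}
\bP_r(\tau_{1-r}\leq\eps/4k)\leq e^{kM/4}(2e^{-k})^{M/2}\leq e^{-kM/8}.
\end{equation}

Put $h:=\eps/8k$. By (\ref{fast}), $X$ passes from $0$ to $1$ within time $h$ with probability at least $\exp(-C_1k^{1/\kappa}M)$. As $\kappa>1$, we can fix $k$ with $2C_1k^{1/\kappa}\leq k/16$. Let $t(I):=\exp(2C_1k^{1/\kappa}M)$.

The successive trips of $X$ from $0$ to $1$ and back are independent, with mean duration $2$. So, with probability tending to one as $I\to\infty$, $X$ passes from $0$ to $1$ within time $h$ at some point of $[0,t(I)]$. By (\ref{notfast}), the probability that $X^I$ passes from $[0,r]$ to $[1-r,1]$ within time $h$ during $[0,t(I)]$ is at most $(1+t(I)/h)e^{-kM/8}$, which tends to zero.

For fixed $I$, build a tree with $n$ vertices from a path of $\alpha_n=\lfloor\sqrt n\rfloor$ edges by attaching leaves along it according to $\mu^I$, half on each side. Its rescaled search-depth function converges to $w^I$ as $n\to\infty$. By (\ref{known}), the rescaled height of its walk converges in distribution to $X^I$. Now let $I=I(n)\to\infty$ slowly enough that $\eps_n\leq2\eps$, and that the probability of the rescaled height making a passage as above during $[0,t(I)]$ tends to zero. Put $t_n:=t(I(n))$, so that $\log t_n=O(\eps_n^{-1/\kappa})$. The process $Y^n$ is within $\eps_n$ of the rescaled height. Hence, under any couplings, $\sup_{s\leq t_n}|Y^n_s-X_s|>r/2$ with probability tending to one.
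\end{proof}

\section{Application to random trees}\label{uniform}

The $\alpha$-stable tree satisfies (\ref{lower}) almost-surely for every $\kappa>\alpha/(\alpha-1)$, by \cite{Cro10}, Proposition 5.1. So, for the conditioned Galton--Watson trees of that article, built so that $\eps_n\to0$ almost-surely, Theorem \ref{main}(a) shows that $t_n=\exp(\eps_n^{-\theta})$ is admissible for every $\theta<1-1/\alpha$. For uniform ordered trees we can both estimate $\eps_n$ and use part (b).

\begin{proof}[Proof of Theorem \ref{crt}]
Let $S^n$ be a uniform path of $2n-1$ steps $\pm1$ from $0$ to $-1$. By \cite{Chatterjee}, Theorem 1.4, it can be coupled with a standard Brownian bridge $B$ so that
\[\max_k\big|S^n_k-\sqrt{2n-1}\,B_{k/(2n-1)}\big|\leq C\log n,\]
except with probability $O(n^{-2})$. Use the same $B$ for all $n$. By the Borel--Cantelli lemma, the bound then holds for all large $n$, almost-surely.

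By the cycle lemma, shifting $S^n$ cyclically to start at its first minimum gives the contour of a uniform ordered tree $T_n$, followed by one downward step. Shifting $B$ to start at its minimum gives a normalised Brownian excursion $w$, see \cite{Vervaat}. If $u_n\in[0,1)$ is the difference of the two shifts modulo one, then $w(u_n)\leq n^{-1/2+o(1)}$. Almost-surely, $w(u)\geq\min\{u,1-u\}^{1/2+o(1)}$ near the end-points, so $\min\{u_n,1-u_n\}\leq n^{-1+o(1)}$. Since $w$ is H\"older continuous of every order below $1/2$, this gives $\eps_n\leq n^{-1/2+o(1)}$. The reverse bound holds because $\eps_n\geq\alpha_n^{-1}$.

By \cite{CroVol}, Theorem 1.2, almost-surely every ball of small radius $r$ in $\cT$ has volume between $cr^2/\log(1/r)$ and $Cr^2\log(1/r)$. Thus (\ref{homog}) holds with $\kappa=2$, and Theorem \ref{main}(b) shows that $(t_n)$ is admissible when $\log t_n\leq n^{1/2-\delta}$.

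For the converse, \cite{CroVol}, Theorem 1.4, implies that almost-surely the transition density of $X$ at time $h$ is at least $\exp(-h^{-1/2-o(1)})$ as $h\to0$, uniformly over pairs of points. Let $r:=\mathrm{diam}(\cT)/4$ and $h:=r/2n$. The $\mu$-measure of the complement of a ball of radius $r$ is bounded below. So, for each integer $k$, the conditional probability that $d_\cT(X_k,X_{k+h})\geq r$, given the path up to time $k$, is at least $\exp(-n^{1/2+o(1)})$. If $\log t_n\geq n^{1/2+\delta}$, such an increment occurs before time $t_n$ with probability tending to one.

On the other hand, the walk takes at most $hn\alpha_n+1$ steps in rescaled time $h$. So $Y^n$ moves by at most $r/2+5\eps_n$ in that time. Whenever $\eps_n\to0$, it follows that under any couplings $\sup_{s\leq t_n}d_\cT(Y^n_s,X_s)\geq r/5$ with probability tending to one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aldous}
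D.~Aldous, \emph{The continuum random tree. II. An overview}, Stochastic analysis (Durham, 1990), London Math. Soc. Lecture Note Ser., vol.~167, Cambridge Univ. Press, 1991, pp.~23--70.

\bibitem{AF}
D.~Aldous and J.~A. Fill, \emph{Reversible Markov chains and random walks on graphs}, monograph, 2002.

\bibitem{ALW}
S.~Athreya, W.~L\"ohr, and A.~Winter, \emph{Invariance principle for variable speed random walks on trees}, Ann. Probab. \textbf{45} (2017), 625--667.

\bibitem{BB}
M.~T. Barlow and R.~F. Bass, \emph{The construction of Brownian motion on the Sierpinski carpet}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{25} (1989), 225--257.

\bibitem{BMP}
R.~E. Barlow, A.~W. Marshall, and F.~Proschan, \emph{Properties of probability distributions with monotone hazard rate}, Ann. Math. Statist. \textbf{34} (1963), 375--389.

\bibitem{Chatterjee}
S.~Chatterjee, \emph{A new approach to strong embeddings}, Probab. Theory Related Fields \textbf{152} (2012), 231--264; arXiv:0711.0501.

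\bibitem{Cro08}
D.~A. Croydon, \emph{Convergence of simple random walks on random discrete trees to Brownian motion on the continuum random tree}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{44} (2008), 987--1019.

\bibitem{CroVol}
D.~A. Croydon, \emph{Volume growth and heat kernel estimates for the continuum random tree}, Probab. Theory Related Fields \textbf{140} (2008), 207--238; arXiv:math/0612585.

\bibitem{Cro10}
D.~A. Croydon, \emph{Scaling limits for simple random walks on random ordered graph trees}, Adv. in Appl. Probab. \textbf{42} (2010), 528--558; arXiv:1210.5866.

\bibitem{Cro18}
D.~A. Croydon, \emph{Scaling limits of stochastic processes associated with resistance forms}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1939--1968.

\bibitem{ER}
P.~Erd\H{o}s and A.~R\'enyi, \emph{On a new law of large numbers}, J. Analyse Math. \textbf{23} (1970), 103--111.

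\bibitem{KMT}
J.~Koml\'os, P.~Major, and G.~Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I}, Z. Wahrsch. Verw. Gebiete \textbf{32} (1975), 111--131.

\bibitem{Noda}
R.~Noda, \emph{Convergence of local times of stochastic processes associated with resistance forms}, arXiv:2305.13224.

\bibitem{Oishi}
K.~Oishi, \emph{Convergence rate estimates for semigroups and heat kernels associated with resistance forms}, arXiv:2605.23308.

\bibitem{Strassen}
V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Vervaat}
W.~Vervaat, \emph{A relation between Brownian bridge and Brownian excursion}, Ann. Probab. \textbf{7} (1979), 143--149.

\end{thebibliography}
\end{document}
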